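\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\DG}{\mathcal{DG}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\EL}{\mathcal{EL}}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}
\title{Linear bounds for the asymptotic dimension of the disk graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the disk graph of a handlebody of genus $g\geq 2$ has
asymptotic dimension between $2g-3$ and $6g-4$. The previous upper
bounds were quadratic in $g$. The lower bound follows from a
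connectivity theorem for complements of balls in the complex of
non-separating disks.
\end{abstract}

\maketitle

\section{Introduction}

For a metric space $X$, the inequality $\asdim(X)\leq n$ means that
for each $R>0$ there are a number $D$ and a cover of $X$ by sets of
diameter at most $D$ such that no $R$-ball meets more than $n+1$ of
them. The inequality holds \emph{uniformly} in a family of spaces if
$D$ can be chosen to depend on $R$ alone.

Let $H$ be a handlebody of genus $g\geq 2$. Its \emph{disk graph}
$\DG$ has a vertex for each isotopy class of essential disks in $H$,
and an edge for each pair of classes with disjoint representatives.
Masur and Schleimer \cite{MS13} proved that $\DG$ is hyperbolic,
although it is distorted in the curve graph of $\partial H$.
Hamenst\"adt \cite{H19} obtained the bound
$\asdim(\DG)\leq(3g-3)(2g+2)$. Fujiwara and Schleimer \cite{FS22}
gave another quadratic bound, valid also for compression bodies and
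arc graphs, and asked how tight it is. Both arguments use products of
quasi-trees of curve graphs \cite{BBF15}. They add up linearly many
copies of the linear bound of Bestvina and Bromberg \cite{BB19} for a
curve graph.

The goal of this article is to show that the true order of growth is
linear.

\begin{theo}\label{main}
The disk graph of a handlebody of genus $g\geq 2$ satisfies
\[2g-3\leq \asdim(\DG)\leq 6g-4.\]
\end{theo}

For the upper bound we treat all relevant subsurfaces at once. We
label a disk by the arcs in which its boundary returns to a fixed
interval. Rauzy induction \cite{R79} organizes these arcs into $6g-4$
chains, and we show that nearby disks share an arc which determines
their position. Covers defined by train tracks were used for the
boundary of the curve graph by Gabai \cite{G14} and in \cite{BB19}.
Our argument also draws on the nesting lemma of \cite{MM99} and on
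the arc surgeries of \cite{Ha91,HPW15}.

Lower bounds of linear order are alluded to in \cite{FS22}. Ours is
derived from the following statement.

\begin{theo}\label{conn}
Let $g\geq 3$, let $o$ be a separating disk and let $R\geq 1$. The
complex spanned by the non-separating disks at distance at least $R$
from $o$ in the curve graph of $\partial H$ has trivial reduced
homology with coefficients in $\mathbb Z/2$ in all degrees
$\leq 2g-5$.
\end{theo}

The proof reduces this to Gabai's theorem on the connectivity of the
ending lamination space of a punctured sphere \cite{G14}. The
reduction is a link argument of the kind described in \cite{HV17}.
The idea of pushing outwards with the bounded geodesic image theorem
appears, for paths in the curve graph, in the work of Wright
\cite{W24}.

We do not determine the exact value of $\asdim(\DG)$. For $g=2$ the
disk graph is a quasi-tree \cite{C20}, so our lower bound is attained.
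We expect it to be attained for all $g$, but we have no proof.

\section{Return arcs and the upper bound}\label{upper}

Fix a hyperbolic metric on $S=\partial H$, and identify a disk with
the geodesic representing its boundary. We write $d$ for the distance
in $\DG$ and $d_W$ for the distance between projections to a
subsurface $W$ \cite{MM00}, measured in the arc and curve graph of
$W$. Constants may depend on $g$.

A connected essential subsurface of $S$ is a \emph{witness} if every
disk cuts it. It is \emph{large} if the projections of the disks have
diameter more than $60$ in its curve graph. Let $\cW$ be the set of
large witnesses. It contains no annulus and no pair of pants
\cite[Theorem 10.1]{MS13}. Two subsurfaces \emph{meet} if they cannot
be made disjoint by an isotopy.

We need two facts from \cite{MS13}. The first is a consequence of the
distance estimate in Section 19 of that paper, and the second
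combines its Lemmas 12.20 and 12.21. See also
\cite[Section 4]{FS22}.

\begin{theorem}\label{MS}
\begin{enumerate}
\item For every $K$ there is a number $D$ such that $d(\xi,\eta)\leq D$
whenever $d_W(\xi,\eta)\leq K$ for all $W\in\cW$.
\item If $W,X\in\cW$ do not meet, then $W$ has a twin $W^*\in\cW$
which meets $X$. For disks $\xi,\eta$, a bound on $d_{W^*}(\xi,\eta)$
gives a bound on $d_W(\xi,\eta)$, independently of $W,\xi,\eta$.
\end{enumerate}
\end{theorem}

Fix a disk $\delta$ and a point $x\in\delta$ which lies on no other
simple closed geodesic. Parametrize $\delta$ on $[0,1]$ with
$\delta(0)=\delta(1)=x$, and call $t$ the \emph{height} of
$\delta(t)$. When we cut along $\delta[0,t]$, we choose $t$ so that
$\delta(t)$ lies on no other disk.

If a disk $\xi\neq\delta$ intersects $\delta[0,t]$, then the
intersection points cut $\xi$ into \emph{$t$-arcs}. A \emph{return
arc} is a $t$-arc for some $t$. Thus its endpoints are lower than all
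its other intersections with $\delta$. Two return arcs of $\xi$ are
nested or have disjoint interiors.

Two return arcs, of possibly different disks, have the same
\emph{type} if they are homotopic through arcs which avoid $x$, are
transverse to $\delta$, are embedded except that the two endpoints
may coincide, and have their endpoints on $\delta$ below all other
intersections. Such a homotopy preserves the order of the interior
intersections along $\delta$, so it carries return subarcs to return
subarcs. We get a partial order on types by writing $b\leq a$ if an
arc of type $a$ has a return subarc of type $b$. We often use the
same letter for an arc and its type. A disk \emph{contains} a type if
it has a return arc of that type.

Two $t$-arcs are \emph{parallel} if, in $S$ cut along $\delta[0,t]$,
they are opposite sides of a rectangle whose other sides lie in
$\delta(0,t)$. Geodesics form no bigons. Hence a disk which enters the
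rectangle without crossing the two arcs traverses it in a $t$-arc of
the same type. A \emph{band} is a family of consecutive parallel
$t$-arcs of one disk.

\begin{lemma}\label{rauzy}
For each $t$ the $t$-arcs of a disk $\xi$ can be grouped into at most
$6g-3$ bands. The set of types contained in $\xi$ is a union of at
most $6g-4$ chains.
\end{lemma}
\begin{proof}
The components of $\xi-\delta$ fall into at most $6g-6$ isotopy
classes in $S-\delta$. Each of the two copies of $x$ divides at most
one class in two. So for $t$ close to $1$ there are at most $6g-4$
bands.

Now decrease $t$. Consider the two bands which end at the highest
point of $\xi\cap\delta[0,t]$, one from each side of $\delta$. If they
coincide, then $\xi$ is a single $t$-arc and we stop. Otherwise let
$w$ be the number of arcs in the narrower one, chosen arbitrarily in
case of a tie, and lower $t$ past $w$ points. The narrower band is
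replaced by a band of $w$ concatenated arcs, whose type is larger. The
other band loses $w$ arcs, and all remaining bands are unchanged.
During this step there is at most one extra band. Following each
initial band through its replacements gives the chains.
\end{proof}

A connected graph in $S$ \emph{covers} $W\in\cW$ if $W$ can be
isotoped into the union of a regular neighborhood of the graph with
the complementary components that are discs. Such a graph intersects
every disk. If $W$ and $X$ meet, then a graph covering $W$ intersects
every graph covering $X$. For an arc $a$ and an interval
$I\subset\delta$, let $a_I$ be the subarc of $a$ between its first
and its last point on $I$.

\begin{definition}
A \emph{$W$-gate} of a return arc $a$ is an interval
$I\subset\delta(0,1)$, bounded by two interior points of $a$, with
the following properties.
\begin{enumerate}
\item The graph $a_I\cup I$ covers $W$.
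\item For some $t$ above $I$, the two $t$-arcs which leave the
endpoints of $I$ to one side of $\delta$ are parallel, and $I$ is a
side of their rectangle.
\end{enumerate}
These $t$-arcs are proper subarcs of $a$. Their type is the \emph{type
of the gate}. We write $b<_Wa$ if $b$ is less than or equal to the
type of a $W$-gate of $a$.
\end{definition}

Gates persist under the homotopies which define types, so $<_W$ is a
relation between types. It still holds if we decrease $b$ or increase
$a$.

\begin{lemma}\label{gate}
Let $a$ be a return arc of $\xi$, and let $I$ be a $W$-gate of $a$ of
type $b$.
\begin{enumerate}
\item Every disk disjoint from $\xi$ contains $b$.
\item Let $a'$ be a return arc of $\xi$ with an $X$-gate $I'$, where
$X$ meets $W$. If all interior points of $a$ on $\delta$ lie above
$I'$, then $b\leq a'$.
\end{enumerate}
\end{lemma}
\begin{proof}
A disk disjoint from $\xi$ intersects $a_I\cup I$. It therefore
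crosses $I$ and traverses the rectangle. This proves (1).

In (2), the arc $a'$ is not contained in $a$, and the claim is clear
if $a\subset a'$. Otherwise the two arcs have disjoint interiors. The
graphs $a_I\cup I$ and $a'_{I'}\cup I'$ intersect, and the first one
avoids $I'$. Hence $I$ contains an interior point of $a'$, and $a'$
traverses the rectangle.
\end{proof}

Write $b\prec a$ if $b<_Wc<_Wa$ for some type $c$ and some $W\in\cW$.
The \emph{rank} $\rk(a)$ is the largest $n$ for which there is a
sequence $a_0\prec\dots\prec a_n=a$. It is monotone with respect to
$\leq$. Let $f(\xi)$ be the largest rank of a type contained in $\xi$,
and put $f(\xi)=0$ if $\xi$ has no return arcs. By Lemma
\ref{gate}(1),
\begin{equation}\label{stable}
\text{if $\xi$ contains $a_0\prec\dots\prec a_n$ and
$d(\xi,\eta)\leq R\leq n$, then $\eta$ contains $a_{n-R}$.}
\end{equation}
In particular, $f$ is $1$-Lipschitz.

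Our next task is to produce gates from large projections. It is
convenient to do this in the punctured surface $S_x=S-\{x\}$. There
$\delta$ is an arc, and the other disks are curves. A \emph{lift} of
$W\in\cW$ is an essential subsurface of $S_x$ which becomes isotopic
to $W$ when $x$ is filled in. It may or may not have $x$ as a
puncture.

\begin{lemma}\label{lift}
For every $K$ there is a number $K'$ with the following property. If
$\xi,\eta\neq\delta$ are disks and $d_Z(\xi,\eta)\leq K$ for all lifts
$Z$ of $W$, then $d_W(\xi,\eta)\leq K'$.
\end{lemma}
\begin{proof}
Realize $W$ with geodesic boundary. If $x\notin W$, then $W$ is a lift
and we are done. Otherwise $Z=W-\{x\}$ is a lift. Choose components
$\alpha$ of $\xi\cap W$ and $\beta$ of $\eta\cap W$. Choose curves
$u_0,u_k$ in $Z$ which are essential and non-peripheral in $W$ and do
not cross $\alpha,\beta$ respectively. Join them by a geodesic
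$u_0,\dots,u_k$ in the curve graph of $Z$. Then $k$ is bounded in
terms of $K$.

Call $u_i$ bad if it is peripheral in $W$. In that case it cuts off a
once-punctured annulus from $Z$, and the rest of $Z$ is a lift $Z_i$.
Two distinct bad curves intersect, so $u_{i-1}$ and $u_{i+1}$ are not
bad, and they lie in $Z_i$. Both $\alpha$ and $\beta$ cut $Z_i$, and so
does every $u_j$ with $j\neq i$. Since projections are coarsely
Lipschitz,
\[d_W(u_{i-1},u_{i+1})=d_{Z_i}(u_{i-1},u_{i+1})\leq K+Ck\]
for a constant $C$. Summing along the geodesic proves the lemma.
\end{proof}

For a $t$-arc $u$, let $\hat u$ be the arc in $S_x$ obtained by
extending both ends of $u$ downwards alongside $\delta$ to $x$. Its
isotopy class depends only on the type of $u$. For a fixed disk and
fixed $t$, these arcs are essential and pairwise disjoint.

\begin{lemma}\label{chain}
For every $k$ there is a number $K$ with the following property. Let
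$Z$ be a lift of $W$ and let $\xi\neq\delta$ be a disk. Suppose either
that $t=1$ and $y=\delta$, or that $y=\hat u$ for a $t$-arc $u$ of
$\xi$ and $y$ cuts $Z$. If $d_Z(y,\xi)\geq K$, then $\xi$ has return
arcs $b_1,\dots,b_k$ such that, for each $j<k$, the arc $b_j$ has a
$W$-gate of type $b_{j+1}$ below height $t$.
\end{lemma}
\begin{proof}
Isotope $Z$ in $S_x$ so that $\partial Z$ is in minimal position with
$\xi$ and $\delta$. Subject to this, let $Z$ contain as few points of
$\xi\cap\delta$ as possible. Then $Z$ contains no triangle with sides
on $\xi$, $\delta$ and $\partial Z$, because an innermost one could be
pushed out of $Z$. Let $J$ be the first component of $\delta\cap Z$,
running from height $p$ to height $p'$. Here $p=0$ if $x$ is a
puncture of $Z$.

For $p<s<p'$, cut $\xi\cap Z$ along $\delta[p,s]$ into
\emph{$s$-pieces}. Complete a piece by extending each of its ends on
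$\delta$ alongside $J$ to the beginning of $J$. The completed pieces
form a disjoint system $Y(s)$.

Each of them is essential. Indeed, in the universal cover of $Z$, an
inessential one would join a lift of $J$ to the boundary line at which
this lift begins, or would join two lifts which begin at the same
boundary line or cusp. The first possibility gives a triangle. In the
second, the simple curve $\xi$ would have to spiral until it reaches
that boundary line, which again gives a triangle, or to spiral into
the cusp, which is impossible.

For $s$ near $p$ the system $Y(s)$ is $\xi\cap Z$, and for $s$ near
$p'$ it is disjoint from $J$. The systems just before and just after
$s$ passes a point of $\xi$ are disjoint.

We next locate $y$. Let $y_0$ be a component of $\xi\cap Z$ if
$t\leq p$, an element of $Y(t)$ if $p<t<p'$, and $J$ if $t\geq p'$. We
claim that $d_Z(y,y_0)$ is uniformly bounded. This is clear for
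$y=\delta$. If $y=\hat u$, then $y\cap Z$ is disjoint from $y_0$. In
the cover of $S_x$ associated to $Z$, an essential lift of $y$
consists of three segments, which follow lifts of $\delta,\xi,\delta$.
Each segment meets the core $Z$ in a connected set, so the lift leaves
the core and comes back at most twice. Pushing these excursions into
the core creates at most four intersections with $y_0$. This proves
the claim.

Consequently, for large $K$ there are $12gk$ consecutive intervals
$I=\delta[s,s']$ in $J$, below height $t$, such that every element of
$Y(s)$ is at distance at least $3$ from every element of $Y(s')$. For
such an interval we have:
\begin{equation}\label{cover}
\text{if $w$ is an $s$-piece with an end on $\delta$, then $w_I\cup I$
covers $W$.}
\end{equation}
To see this, note that $w$ meets $I$, since it is not an $s'$-piece.
If \eqref{cover} fails, then some essential arc or curve $e$ in $Z$ is
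disjoint from $w_I\cup I$. Push the intersections of $e$ with $w$ off
the ends of $w$. At an end on $\partial Z$ this is a surgery, and we
keep an essential component. Now cut $e$ along $\delta[p,s]$ and
complete the pieces. At least one of them is essential. As $e$ avoids
$w\cup I$, this piece is disjoint from the completion of $w$, and also
from the completion of any $s'$-piece contained in $w$. This
contradicts the choice of $I$.

Group the intervals into $k$ blocks of $12g$ consecutive ones, and let
$q_1<\dots<q_k$ be the heights at which the blocks end. Fix a side of
$\delta$. By Lemma \ref{rauzy}, the bands of $q_j$-arcs have fewer than
$12g$ ends on that side. So the $j$-th block has an interval $I_j$
whose points on $\xi$ all belong to one end of a single band. Let $b_j$
be an arc of this band.

The arc $b_j$ starts on $J$. Hence it contains an $s$-piece with an end
on $\delta$ for every $s\in[q_j,p')$. By \eqref{cover}, the smallest
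interval containing $b_j\cap I_{j+1}$ is a $W$-gate of $b_j$. Its type
is $b_{j+1}$.
\end{proof}

The next proposition says that a type of nearly maximal rank
determines a disk up to bounded distance.

\begin{proposition}\label{bounded}
For every $k$ there is a number $D(k)$ such that
$d(\xi,\eta)\leq D(k)$ in each of the following cases.
\begin{enumerate}
\item $f(\xi),f(\eta)\leq k$.
\item $\xi$ and $\eta$ contain a common type $a$ with $\rk(a)\geq 1$,
and $f(\xi),f(\eta)\leq\rk(a)+k$.
\end{enumerate}
\end{proposition}
\begin{proof}
In the first case we may assume that $\xi,\eta\neq\delta$, by
replacing $\delta$ with a neighbor if necessary and increasing $k$ by
one. Lemma \ref{chain} bounds $d_Z(\delta,\xi)$ and $d_Z(\delta,\eta)$
for all lifts $Z$. The claim follows from Lemma \ref{lift} and Theorem
\ref{MS}(1).

In the second case put $n=\rk(a)$. There are types $a'<_Xc<_Xa$ with
$\rk(a')=n-1$. We may assume that $c$ is the type of an $X$-gate $I$ of
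$a$. Realize $a$ in $\xi$, and realize $c$ as a $t$-arc in $a$, with
$t$ above $I$.

Let $W\in\cW$ meet $X$, and let $Z$ be a lift of $W$. The graph
$a_I\cup I$ covers $X$ and lies in the union of $a$ and $\delta[0,t]$.
Therefore there is a $t$-arc $u\subset a$ such that $y=\hat u$ cuts
$Z$. Otherwise $Z$ could be isotoped off $x$ and all these disjoint
arcs, and $W$ would not meet $X$.

Suppose that $d_Z(y,\xi)$ is so large that Lemma \ref{chain} provides
arcs $b_1,\dots,b_N$ with $N=2k+6$. The arc $b_{N-1}$ has a $W$-gate
below height $t$, while all interior points of $c$ on $\delta$ lie
above $t$. Lemma \ref{gate}(2) gives $a'\leq b_{N-1}$. Then
$\rk(b_1)\geq (n-1)+(k+2)$, contrary to the assumption on $f(\xi)$.

So $d_Z(y,\xi)$ is bounded in terms of $k$. Realizing $a$ in $\eta$
produces the same isotopy class $y$, and hence $d_Z(y,\eta)$ is bounded
as well. By Lemma \ref{lift}, $d_W(\xi,\eta)$ is bounded for every $W$
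which meets $X$. The two parts of Theorem \ref{MS} finish the proof.
\end{proof}

\begin{theorem}\label{upperbound}
$\asdim(\DG)\leq 6g-4$.
\end{theorem}
\begin{proof}
We use the Hurewicz theorem of \cite{BD06}. It states that if $f$ is a
Lipschitz function on a geodesic space, and if for each $w$ the
preimages of intervals of length $w$ have asymptotic dimension at most
$m$ uniformly, then the space has asymptotic dimension at most $m+1$.
Extend our function $f$ affinely over the edges. It suffices to show
that for fixed $w$ the vertex sets $A_n=f^{-1}[n,n+w]$ have asymptotic
dimension at most $6g-5$ uniformly in the integer $n$.

Let $R\geq 1$ be an integer. If $n\leq R$, then $A_n$ has diameter at
most $D(R+w)$. If $n>R$, consider the types which are minimal among
those of rank at least $n-R$. For each such type $a$, let $U_a$ be the
set of disks in $A_n$ which contain $a$.

By Proposition \ref{bounded}, the diameter of $U_a$ is at most
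$D(R+w)$. The minimal types are pairwise incomparable, so by Lemma
\ref{rauzy} a disk lies in at most $6g-4$ of the sets $U_a$. By
\eqref{stable}, all disks within distance $R$ of a given disk in $A_n$
contain a common type of rank at least $n-R$, and hence a common
minimal one. Thus every $R$-ball of $A_n$ lies in some $U_a$.

Replace $U_a$ by the set of points whose $R$-ball in $A_n$ lies in
$U_a$. The resulting sets cover $A_n$, and each $R$-ball meets at most
$6g-4$ of them.
\end{proof}

\section{Connectivity of the disk complex at infinity}\label{acyclic}

In this section we prove Theorem \ref{conn}. Homology is taken with
coefficients in $\mathbb Z/2$. A complex is \emph{$k$-acyclic} if its
reduced homology vanishes in degrees $\leq k$. Thus $(-1)$-acyclic
means non-empty, and the condition is vacuous for $k\leq -2$. We
identify a set of curves with the complex whose simplices are its
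pairwise disjoint finite subsets.

We use the \emph{bounded geodesic image theorem}
\cite[Theorem 3.1]{MM00}: if all vertices of a geodesic in a curve
graph cut a proper subsurface, then their projections to that
subsurface have uniformly bounded diameter.

Let $U$ be the boundary of a handlebody of genus $\gamma\geq 0$ with
$s\geq 0$ open discs removed, where $\chi(U)<0$. Denote its curve graph
by $\cC(U)$, and put
\[c(U)=|\chi(U)|-1=2\gamma+s-3.\]
Let $P$ be a partition of the boundary components of $U$. Define
$\cN(U,P)$ to be the set of essential non-peripheral curves in $U$
which bound a disk in the handlebody and which either do not separate
$U$ or separate two boundary components in the same block of $P$.
Equivalently, they are non-separating once a connected surface has been
attached to each block. The pair $(U,P)$ is \emph{non-degenerate} if
$\gamma>0$ or some block has at least two elements.

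If $\sigma$ is a non-empty simplex of $\cN(U,P)$, then each component
$U'$ of $U-\sigma$ is a surface of the same kind. It inherits a
partition $P'$, which records the boundary components that are
connected outside $U'$. The pair $(U',P')$ is non-degenerate, and
$\cN(U',P')$ consists of the curves of $\cN(U,P)$ which are
non-peripheral in $U'$. For a set $V$ of curves, let $V\cap U'$ denote
the set of those which lie in $U'$ and are non-peripheral there.

\begin{definition}
A set $V\subset\cN(U,P)$ is \emph{admissible} if for every simplex
$\sigma$ of $V$, including the empty one, and every component $U'$ of
$U-\sigma$ other than a pair of pants, the set $\cN(U',P')-V$ is
bounded in $\cC(U')$.
\end{definition}

In this situation $V\cap U'$ is again admissible. This allows us to
prove the following statement by induction.

\begin{proposition}\label{admissible}
If $(U,P)$ is non-degenerate, then every admissible subset of
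$\cN(U,P)$ is $(c(U)-2)$-acyclic.
\end{proposition}

We need three lemmas. The first one compares two sets
$V'\subset V\subset\cN(U,P)$. Suppose that certain subsurfaces of $U$
are called \emph{active}, and that any subsurface containing an active
one is active. For a non-empty simplex $\sigma$ of $V-V'$, let
$\Gamma(\sigma)$ consist of the curves of $\sigma$ which are adjacent
to an active component of $U-\sigma$.

\begin{lemma}\label{count}
Suppose that for every such $\sigma$, with $\Gamma=\Gamma(\sigma)$, the
following hold.
\begin{enumerate}
\item $U-\sigma$ has an active component, and $U-\Gamma$ has the same
active components as $U-\sigma$.
\item Every curve of $V'$ disjoint from $\Gamma$ lies in an active
component of $U-\Gamma$.
\item For each component $U_i$ of $U-\Gamma$, let $V_i=V'\cap U_i$ if
$U_i$ is active and $V_i=V\cap U_i$ otherwise. Then $V_i$ is
$(c(U_i)-2)$-acyclic.
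\end{enumerate}
Then $H_j(V,V')=0$ for $j\leq c(U)-2$. If no curve of $V-V'$ separates
$U$, this also holds for $j=c(U)-1$.
\end{lemma}
\begin{proof}
A simplex of $V$ which is not in $V'$ has a non-empty face $\sigma$
formed by its vertices outside $V'$. Filter the relative chain complex
by the number of curves in a pants decomposition of the union of the
active components of $U-\sigma$. Deleting a vertex of $\Gamma(\sigma)$
increases this number or gives a simplex of $V'$. Deleting any other
vertex does not change $\Gamma(\sigma)$.

The graded complex is therefore a direct sum over the possible
$\Gamma$. The summand for $\Gamma$ is spanned by the unions of $\Gamma$
with the possibly empty simplices of the join $V_1*\dots*V_v$, where
$v$ is the number of components of $U-\Gamma$. By (3) and the K\"unneth
formula, its homology is concentrated in the degrees of simplices with
at least
\[|\Gamma|+\sum_i c(U_i)=|\Gamma|+c(U)+1-v\]
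vertices. The dual graph of $\Gamma$ is connected, so
$|\Gamma|\geq v-1$. If no curve of $\Gamma$ separates, then this graph
is not a tree, and $|\Gamma|\geq v$.
\end{proof}

The second lemma pushes cycles away from a base curve $o$. For a set
$V$ of curves in $U$, let $V_r$ be the subset of those at distance at
least $r$ from $o$ in $\cC(U)$.

\begin{lemma}\label{push}
Let $c(U)\geq 2$, and assume Proposition \ref{admissible} for surfaces
of smaller complexity $3\gamma+s-3$. Let $V\subset\cN(U,P)$ be
admissible with $o\notin V$, and let $r\geq 1$. Then $V_r$ is
admissible, and $H_j(V,V_r)=0$ for $j\leq c(U)-2$. If no curve of $V$
separates $U$, this also holds for $j=c(U)-1$.
\end{lemma}
\begin{proof}
Since $V=V_1$, it suffices to compare $V_r$ with $V_{r+1}$. Let $B$ be
the closed ball of radius $r-1$ about $o$. For $z\in V_r$, let $M(z)$ be
the set of curves in $B$ which are disjoint from $z$. Then $z\in
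V_{r+1}$ exactly when $M(z)$ is empty.

Let $\sigma$ be a non-empty simplex of $V_r$, and let $U'$ be a
component of $U-\sigma$ other than a pair of pants. Curves at distance
at most $r-2$ from $o$ cross every curve of $\sigma$, and so they cut
$U'$. Thus if $\alpha\in B$ cuts $U'$, then so does every vertex of a
geodesic from $o$ to $\alpha$. By the bounded geodesic image theorem,
the projections of these curves $\alpha$ to $U'$ form a bounded set.
Every curve of $U'$ far from this set crosses all of them. Together
with the admissibility of $V$, this gives:
\begin{equation}\label{far}
\begin{gathered}
\text{every $z\in\cN(U',P')$ outside a bounded set lies in $V_r$,}\\
\text{and satisfies $M(z)=\{\alpha\in B\mid\alpha$ misses $U'\}$.}
\end{gathered}
\end{equation}
In particular, $V_r$ is admissible. Moreover, for such $z$ we have
$M(z)\subset M(y)$ whenever $y\in\sigma$ is adjacent to $U'$.

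The set $M(z)$ consists of all curves of $B$ in the subsurface which it
fills, boundary curves included. So strictly increasing chains of these
sets have bounded length, and the sets can be well-ordered compatibly
with inclusion. Fix a non-empty one, $M$. Let $V^{<}$ and $V^{\leq}$
consist of those $z\in V_r$ for which $M(z)$ comes before $M$,
respectively not after $M$. By \eqref{far}, both are admissible.

We apply Lemma \ref{count} to $V^<\subset V^\leq$, calling a subsurface
active if it contains a curve of $M$ as a non-peripheral curve. The
curves of $M$ are disjoint from the curves of $V^\leq-V^<$ and distinct
from them, which gives (1). If $z\in V^<$, then $M\not\subset M(z)$, so
$z$ crosses a curve of $M$. This gives (2).

For (3) it is enough, by the inductive assumption, to see that each
$V_i$ is admissible. If $U_i$ is not active, this follows from the
admissibility of $V^\leq$. Let $U_i$ be active. By \eqref{far}, all
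curves $z\in\cN(U_i,P_i)$ outside a bounded set have
$M(z)\subsetneq M$, and so lie in $V^<$. If $\tau$ is a non-empty
simplex of $V^<\cap U_i$, then every component of $U_i-\tau$ is
adjacent to a curve of $\tau$. The required condition for this
component follows from \eqref{far}, applied to $\Gamma\cup\tau$.

Thus $H_j(V^\leq,V^<)=0$ in the asserted range. Homology commutes with
increasing unions, so the same holds for $(V_r,V_{r+1})$.
\end{proof}

The third lemma translates Gabai's theorem into our setting. The Gromov
boundary of $\cC(U)$ is the ending lamination space $\EL(U)$
\cite{K99}. For a sphere with $s\geq 5$ punctures, this space is
$(s-5)$-connected \cite{G14}.

\begin{lemma}\label{planar}
Let $U$ be a sphere with $s\geq 5$ punctures, and let $L$ be the complex
of curves which separate two given punctures $p,q$. There is a constant
$C$ such that for every $R\geq 2$ the map
$\widetilde H_j(L_{R+C})\to\widetilde H_j(L_R)$ is zero for
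$j\leq s-5$.
\end{lemma}
\begin{proof}
Below, $C$ denotes constants which depend only on $s$. For a curve or
ending lamination $z$, let $\Sh(z,\rho)$ be the set of curves and
ending laminations whose Gromov product with $z$, based at $o$, is at
least $\rho$. Its curves are at distance at least $\rho$ from $o$.

Let $\cT$ be the Teichm\"uller space of $U$, projected to $\cC(U)$ by
taking a curve of least extremal length. This projection is coarsely
Lipschitz and maps Teichm\"uller geodesics to uniform unparametrized
quasi-geodesics \cite{MM99}. Coning along Teichm\"uller geodesics
therefore shows:
\begin{equation}\label{cone}
\begin{gathered}
\text{a reduced cycle in $\cT$ which projects into $\Sh(z,\rho)$}\\
\text{bounds a chain which projects into $\Sh(z,\rho-C)$.}
\end{gathered}
\end{equation}

\emph{Step 1: from $\cT$ to $L$ and back.} A point of $\cT$ is a marked
flat cylinder $\mathbb C/\mathbb Z$, with ends $p,q$ and $s-2$ further
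punctures, up to translation. The locus $\Theta$ where these punctures
all lie on one horizontal circle is a closed submanifold of codimension
$s-3$. Off $\Theta$, take the horizontal circles between consecutive
levels of punctures, weighted in proportion to the gaps between the
levels. This defines a continuous map $h:\cT-\Theta\to L$.

The map $h$ is within bounded distance of the projection to $\cC(U)$.
Indeed, if some gap is at least $1$, then the corresponding circle has
extremal length at most $1$. Otherwise consider a shortest segment
joining two of the $s-2$ punctures. The curve surrounding it has bounded
extremal length and meets each horizontal circle at most twice.

For a simplex $\sigma$ of $L$, let $O_\sigma\subset\cT-\Theta$ be the
set where all curves of $\sigma$ are horizontal. It is the universal
cover of a product of configuration spaces of annuli, taken modulo
simultaneous rotation, and so it is contractible. By acyclic carriers
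there is a chain map $\iota$ from the barycentric subdivision of $L$ to
$\cT-\Theta$ which sends a flag with smallest member $\sigma$ into
$O_\sigma$. Then $h\iota$ sends this flag into the star of $\sigma$.
Hence $h\iota$ is chain homotopic to the identity through chains in
these stars.

\emph{Step 2: from $L$ to $\EL(U)$.} Let $\zeta$ be a reduced $j$-cycle
in $L_\rho$, with $j\leq s-5$ and $\rho\geq 2$. Let $K$ be the finite
complex which supports it. Write $z_i$ for the vertices of $K$ and $T_i$
for the corresponding Dehn twists. Let $Q$ be the union of the orthants
$[0,\infty)^\sigma$ over the simplices $\sigma$ of $K$, divided into
unit cubes. For a lattice point $y\in Q$ put $T^y=\prod T_i^{y_i}$. The
twists which occur in this product commute.

Choose a point $F(\emptyset)\in\EL(U)$. By induction on the number of
vertices, choose for each simplex $\tau$ of $K$ a singular chain
$F(\tau)$ in $\EL(U)$ with
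\[\partial F(\tau)=\sum_{z_i\in\tau}(1+T_i)F(\tau-z_i).\]
This is possible because the right hand side is a reduced cycle of
degree at most $s-5$. Sending the cube at $y$ spanned by $\tau$ to
$T^yF(\tau)$ defines a chain map on $Q$.

The subcomplex $\{\max_i y_i=N\}$ of $Q$ is a subdivision of $K$. We
thus obtain a chain map $\Phi$ from $K$ to $\EL(U)$. The chains
$F(\tau)$ lie in a compact set, whose projections to the annuli about
the $z_i$ are bounded. So for large $N$, every point in the support of
$\Phi(\sigma)$ has large annular distance from $o$ about some
$z_i\in\sigma$. By the bounded geodesic image theorem, $\Phi(\sigma)$
is supported in $\Sh(z,\rho-C)$ for each $z\in\sigma$.

\emph{Step 3: filling.} By Gabai's theorem, $\Phi(\zeta)=\partial w$ for
a chain $w$ in $\EL(U)$. Subdivide $w$ and the chains $\Phi(\sigma)$
until any two points in a simplex have Gromov product at least $\rho$.
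Replace each vertex $\lambda$ by a point of $\cT$ which projects into
$\Sh(\lambda,\rho)$, and extend over the simplices using \eqref{cone}.
We get a chain $w'$ and a chain map $\Phi'$ in $\cT$ with
$\partial w'=\Phi'(\zeta)$. The projection of $w'$ stays at distance at
least $\rho-C$ from $o$.

For $z\in\sigma$, both $\Phi'(\sigma)$ and $\iota(\sigma)$ project into
$\Sh(z,\rho-C)$. Using \eqref{cone} once in each degree, we find a chain
homotopy between $\Phi'$ and $\iota$ with the same property. Hence
$\iota(\zeta)$ bounds a chain whose projection stays at distance at
least $\rho-C$ from $o$. Its dimension is at most $s-4$, so it can be
perturbed off $\Theta$ relative to its boundary. Applying $h$ shows that
$\zeta$ bounds in $L_{\rho-C}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{admissible}]
We use induction on the complexity of $U$. There is nothing to prove if
$c(U)=0$. If $c(U)=1$, we need only that $V$ is non-empty. This holds
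because $\cN(U,P)$ is non-empty and invariant under a pseudo-Anosov map,
hence unbounded. For a four-holed sphere or twice-holed torus one can
use a point push, and in closed genus two a product of twists about two
filling disks. Now let $c=c(U)\geq 2$ and $\cN=\cN(U,P)$. Note that
$V_r=\cN_r$ for large $r$.

\emph{Case 1: $\gamma>0$ and all blocks of $P$ are singletons.} Then
$\cN$ is the complex of non-separating disks, and it is contractible by
the surgery argument of \cite{Mc91}. We recall why the holes play no
role. Realize finitely many such disks transversely to a fixed one
$\Delta$, disjointly whenever they are adjacent, and without circles of
intersection with $\Delta$. Surger along an arc of intersection which is
outermost in $\Delta$. One of the two resulting disks is non-separating.
It is disjoint from the old disk and from its neighbors in the finite
family, and it has fewer arcs of intersection with $\Delta$. Repeating
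this moves any finite subcomplex into the star of $\Delta$.

Let $o$ be a separating curve. By Lemma \ref{push}, we have
$H_j(\cN,\cN_r)=0$ for $j\leq c-1$, so $\cN_r$ is $(c-2)$-acyclic. The
same lemma, applied to $(V,V_r)$ for large $r$, shows that $V$ is
$(c-2)$-acyclic.

\emph{Case 2: $\gamma=0$ and the only block which is not a singleton is
a pair $\{p,q\}$.} Then $\cN=L$ and $c-2=s-5$. Choose $o\notin L$. For
$j\leq c-2$ and large $R$, the map
$\widetilde H_j(L_{R+C})\to\widetilde H_j(V)$ is onto by Lemma
\ref{push}. It factors through $\widetilde H_j(L_R)$, so it is zero by
Lemma \ref{planar}.

\emph{Case 3: $P$ is arbitrary.} Choose a refinement $P_0$ of $P$ as in
Case 1 if $\gamma>0$, and as in Case 2 if $\gamma=0$. The set
$V'=V\cap\cN(U,P_0)$ is admissible for $P_0$, and hence is
$(c-2)$-acyclic. If $\gamma>0$, call a subsurface active when it has
positive genus. If $\gamma=0$, call it active when it contains both $p$
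and $q$.

All curves of $V-V'$ separate $U$, and for $\gamma=0$ they do not
separate $p$ from $q$. This gives conditions (1) and (2) of Lemma
\ref{count}. On an active component $U_i$, the partition induced by
$P_0$ is non-degenerate, and $V'\cap U_i$ is admissible for it. On any
other component, $V\cap U_i$ is admissible for the partition induced by
$P$. So (3) holds by induction. Hence $H_j(V,V')=0$ for $j\leq c-2$, and
$V$ is $(c-2)$-acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
Take $U=S$, so that $c(U)=2g-3$ and $\cN$ is the set of non-separating
disks. The set $\cN_R$ is admissible by Lemma \ref{push}, and
Proposition \ref{admissible} applies.
\end{proof}

\section{The lower bound}\label{lower}

The following result, together with Theorem \ref{upperbound}, proves
Theorem \ref{main}.

\begin{theorem}\label{lowerbound}
$\asdim(\DG)\geq 2g-3$.
\end{theorem}
\begin{proof}
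For $g=2$ this holds because $\DG$ is connected and unbounded. Let
$g\geq 3$ and put $m=2g-4$. Choose distinct disjoint disks
$o,z_1,\dots,z_m$ with $o$ separating. The twists about the $z_i$
generate an action $y\mapsto T^y$ of $\mathbb Z^m$ on the disk complex
$\mathcal D$, the flag complex of $\DG$. This action fixes $o$ and
preserves $\cN_R$.

Projection to the annulus about $z_i$ defines a signed twisting number
$\tw_i$ on the curves which cross $z_i$ \cite[Section 2.4]{MM00}. There
is a constant $C$ such that $\tw_i$ differs by at most $C$ on disjoint
curves crossing $z_i$, and
\[|\tw_i(T^y\xi)-\tw_i(\xi)-y_i|\leq C\]
for all $y$ and all $\xi$ crossing $z_i$. Put $\tw_i=0$ on the remaining
curves. Note that a curve $\xi$ with $d_S(o,\xi)\geq 3$ crosses every
$z_i$, where $d_S$ now denotes distance in the curve graph.

Suppose that $\asdim(\DG)\leq m$. Then the disks can be partitioned into
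sets of diameter at most some $D$ such that each simplex of $\mathcal D$
meets at most $m+1$ of them. Choose a representative in each set, and
let $\xi'$ be the representative of $\xi$. Define
\[\Psi(\xi)=\bigl(\tw_1(\xi'),\dots,\tw_m(\xi'),d_S(o,\xi')\bigr)
\in\mathbb R^{m+1},\]
and extend $\Psi$ affinely over simplices. The image of each simplex has
dimension at most $m$.

Put $\ell=2D+5$ and $R=\ell+D+2$. Give $\mathbb R^m\times[0,1]$ its
standard cubical structure. By Theorem \ref{conn}, $\cN_R$ is
$(m-1)$-acyclic, and $\mathcal D$ is contractible \cite{Mc91}. Working
one orbit of cells at a time, we find a $\mathbb Z^m$-equivariant,
augmentation preserving chain map $G$ from $\mathbb R^m\times[0,1]$ to
$\mathcal D$ which sends $\mathbb R^m\times\{0\}$ to $o$ and
$\mathbb R^m\times\{1\}$ into $\cN_R$. Only finitely many orbits of
simplices occur in its image.

Consider the box $E=[-N,N]^m\times[0,1]$ for a large integer $N$. Let
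$u_1,\dots,u_{m+1}$ be the coordinates on $\mathbb R^{m+1}$, and let $a$
be any point of $(-1,1)^m\times(\ell,\ell+1)$. The chain map $\Psi G$
sends the top of $E$ into $A_+=\{u_{m+1}>a_{m+1}\}$ and the bottom into
$A_-=\{u_{m+1}<a_{m+1}\}$.

Now let $\sigma$ be a simplex which occurs in $G(e)$ for a cell $e$ of
the facet $y_i=\pm N$. Suppose that $\Psi(\sigma)\not\subset A_-$. Then
every vertex $\xi$ of $\sigma$ satisfies $d_S(o,\xi)\geq D+4$. A
geodesic in $\DG$ from $\xi$ to $\xi'$ therefore consists of curves
crossing $z_i$, so that $|\tw_i(\xi')-\tw_i(\xi)|\leq CD$. By
equivariance, $\tw_i(\xi)$ differs from $\pm N$ by an amount which is
bounded independently of $N$. For large $N$ this facet is thus sent into
\[A_{i,\pm}=A_-\cup\{\pm(u_i-a_i)>0\}.\]

Assign to each proper face of $E$ the intersection of the sets $A_\pm$
and $A_{i,\pm}$ which belong to the facets containing it. This
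intersection avoids $a$. It is convex or is a union of two intersecting
convex sets, so it is acyclic. The resulting acyclic carrier carries
both $\Psi G|_{\partial E}$ and the standard identification of
$\partial E$ with the boundary of a cube centered at $a$. It follows
that $\Psi G(\partial E)$ is non-zero in $H_m(\mathbb R^{m+1}-\{a\})$.
Hence $a$ lies in the support of $\Psi G(E)$.

The point $a$ ranges over an open set, whereas this support is a finite
union of convex sets of dimension at most $m$. This contradiction shows
that $\asdim(\DG)\geq m+1=2g-3$.
\end{proof}

\end{document}
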